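\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\fg{{\mathfrak g}}
\def\fz{{\mathfrak z}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\Qb{\overline{\bQ}}
\def\Qpb{\overline{\bQ}_p}
\def\Zpb{\overline{\bZ}_p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
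\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}

\title{Rigidity for Additive Galois Modules of $p$-adic Lie Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the additive Galois module of integers of a $p$-adic Lie extension of number fields determines the extension up to finite base change, under two conditions on the inertia at $p$. For semisimple groups acting faithfully on their Lie algebra, every module homomorphism is a multiple of a field isomorphism. Over a $p$-adic field we prove a uniform version for finite extensions. The proofs recover the line spanned by the Sen operator from an integral form of local Tate duality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper shows that a large class of Galois extensions can be reconstructed from their rings of integers after the multiplication has been forgotten.

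\subsection{Motivation}
Let $L/K$ be a Galois extension of a number field or of a $p$-adic field, with group $\Gamma$. By the normal basis theorem (see \cite{Len} for infinite $\Gamma$), the $K[\Gamma]$-module $L$ depends only on $K$ and $\Gamma$. The module $\cO_L$ is more sensitive, and integral Galois module theory tries to describe it in terms of the extension. We study the inverse problem: \emph{how much of $L/K$ can be read off from the $\Gamma$-module $\cO_L$?}

For finite tame extensions the answer is very little. The module is locally free by Noether's theorem, and its class over $\bZ[\Gamma]$ is given by finitely many root numbers \cite{Tay}. For wild extensions the classical structure theorems concern small or special groups, and describe $\cO_L$ through ramification invariants (see \cite{Eld} and the survey \cite{Tho}). Sen \cite{Sen88} did reconstruct extensions from integral representations, but his representations are semilinear, so that a ring structure is part of the data.

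We solve the inverse problem for $p$-adic Lie extensions whose inertia at $p$ is large and not central. These include the $p$-power division fields of all elliptic curves without complex multiplication.

\subsection{Statement of the main theorems}
Let $\Gamma$ be a compact $p$-adic Lie group, $\fg$ its Lie algebra and $\fz$ the center of $\fg$. A \emph{$\Gamma$-extension} is a Galois extension of fields together with an identification of its group with $\Gamma$. For a $\Gamma$-extension $L/K$ of a number field, consider the Lie algebras of the inertia groups at all places of $L$ above $p$, and the following conditions.
\begin{itemize}
\item[(R1)] These Lie algebras span $\fg$.
\item[(R2)] Either $\fz=0$, or none of them is contained in $\fz$.
\end{itemize}

\begin{theorem}[Rigidity over number fields]\label{thmA}
Let $L/K$ and $L'/K'$ be $\Gamma$-extensions of number fields $K,K'$. Assume that $L'/K'$ satisfies {\rm (R1)} and {\rm (R2)}.
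\begin{enumerate}[leftmargin=*]
\item The following are equivalent:
\begin{enumerate}
\item $\Hom_{\bZ[\Gamma]}(\cO_L,\cO_{L'})\neq0$;
\item $L$ and $L'$ can be embedded in $\Qb$ so that the resulting homomorphisms $\rho:G_K\to\Gamma$ and $\rho':G_{K'}\to\Gamma$ coincide on an open subgroup of $G_{\bQ}$.
\end{enumerate}
\item Suppose that $K=K'$ and that $\Gamma$ acts faithfully on $\fg$. Then every nonzero $\cO_K[\Gamma]$-linear map $\cO_L\to\cO_{L'}$ has the form $a\phi$, where $a\in\cO_K$ and $\phi:L\to L'$ is an isomorphism of $\Gamma$-extensions of $K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corAV}
Let $A/K$ and $A'/K'$ be abelian varieties over number fields, each with $p$-adic Galois image open in the group of symplectic similitudes. Suppose that there is a nonzero additive map
$$\cO_{K(A[p^\infty])}\longrightarrow\cO_{K'(A'[p^\infty])}$$
which is equivariant for some topological isomorphism between the two Galois groups. Then $A'_{\Qb}$ is isogenous to a Galois conjugate of $A_{\Qb}$.
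\end{corollary}

By \cite{Ser72}, the corollary applies to any two elliptic curves without complex multiplication.

No fixed finite layer suffices for Theorem \ref{thmA}. Indeed, for a given finite group and a given number field, the Jordan--Zassenhaus theorem leaves only finitely many possible modules. Over $p$-adic fields, however, there is a theorem for finite extensions. Fix an open normal uniform subgroup $\Gamma_0\subseteq\Gamma$ and put $\Gamma_n=\Gamma_0^{p^n}$.

\begin{theorem}[Rigidity at finite level]\label{thmB}
Let $K$ be a $p$-adic field. Assume that $\fg$ is nonzero and semisimple and that $\Gamma$ acts faithfully on it. There is a constant $c=c(K,\Gamma,\Gamma_0)$ with the following property. If $n\geq1$, $N\geq4n+c$, and $L,L'$ are $\Gamma/\Gamma_N$-extensions of $K$ such that
$$\cO_L\simeq\cO_{L'}\quad\text{as $\cO_K[\Gamma/\Gamma_N]$-modules},$$
then $L^{\Gamma_n}$ and $L'^{\,\Gamma_n}$ are isomorphic $\Gamma/\Gamma_n$-extensions of $K$.
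\end{theorem}

Here $L$ and $L'$ are not assumed to embed in $\Gamma$-extensions. Theorem \ref{thmfinite} below also covers $\bZ_p[\Gamma]$-linear maps and different base fields.

\begin{example}
Let $p$ be odd, $\Gamma=\Gamma_0=\ker(\mathrm{SL}_2(\bZ_p)\to\mathrm{SL}_2(\mathbb F_p))$, and let $K/\bQ_p$ be unramified of degree $d\geq2$. The maximal pro-$p$ quotient of $G_K$ is free of rank $d+1$. So $K$ has at least $p^{3dn-3(d+1)}$ non-isomorphic $\Gamma/\Gamma_n$-extensions, and all of them lift to $\Gamma$. By Theorem \ref{thmB}, the rings of integers of the $\Gamma/\Gamma_N$-extensions of $K$ fall into at least $p^{3dN/4-O(1)}$ isomorphism classes of Galois modules.
\end{example}

The abelianized absolute Galois group does not determine a number field \cite{Ona,AS}. Our method shows that its action on the integers does.

\begin{theorem}\label{thmC}
Let $K,K'$ be number fields and $L,L'$ their maximal abelian extensions, or their maximal abelian pro-$p$ extensions. Let $f:\cO_L\to\cO_{L'}$ be an additive bijection, equivariant for a topological isomorphism $\Gal(L/K)\simeq\Gal(L'/K')$. Then there is a field isomorphism $\tau:K\to K'$ such that $f(ax)=\tau(a)f(x)$ for $a,x\in\cO_K$.
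\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item The span in (R1) is an ideal of $\fg$. If $\fg$ is simple, both conditions therefore hold as soon as one place above $p$ is infinitely ramified. The unramified Fontaine--Mazur conjecture \cite{FM} predicts (R1) whenever only finitely many places of the base field ramify.
\item Condition (R2) cannot be omitted. Take for $L$ and $L'$ the cyclotomic and anticyclotomic $\bZ_p$-extensions of an imaginary quadratic field $K$. A multiple of Tate's normalized trace \cite[Sec. 3.1]{Tat} is a nonzero equivariant map $\cO_L\to\cO_K\subseteq\cO_{L'}$. We do not classify the modules that arise when (R2) fails.
\item We do not know whether the factor $4$ in Theorem \ref{thmB} is optimal. The constant $c$ comes from a compactness argument and is not explicit.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}
Let $f:\cO_L\to\cO_{L'}$ be additive and equivariant, and let $H\subseteq\Gamma$ be open with fixed field $F$. The cup product
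$$H^0(H,\cO_L)\otimes H^1(H,\bZ/p^m)\longrightarrow H^1(H,\cO_L/p^m)$$
involves only the module structure, so $f$ respects it. Local duality embeds its target in the inverse different of $F$ modulo $p^m$, up to an error that is independent of $F$ (Proposition \ref{propdual}). Under this embedding, cup product with a character becomes \emph{multiplication} by an explicit element. In this way the module remembers part of the multiplication.

For $H=\Gamma_k$ and the characters of $\Gamma_k/\Gamma_{2k}$, these elements are, up to scaling, approximations to the coordinates of the Sen operator $\Theta$. In the limit we obtain the identity
\begin{equation}\label{eqintro}
f(x\Theta)\wedge\Theta'=0\qquad\text{for all }x\in\cO_L .
\end{equation}

\subsubsection{Infinite level}
After embedding $L'$ in $\Qb$, we view $f$ as a distribution on the profinite set of embeddings of $L$. By \eqref{eqintro} it is supported where the Sen lines of $L$ and $L'$ match. The support is also stable under the global Galois group, because the distribution has algebraic values. These two facts force $\rho$ and $\rho'$ to agree modulo the center, and class field theory removes the central ambiguity.

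\subsubsection{Finite level}
For $\Gamma/\Gamma_{2k}$-extensions, \eqref{eqintro} holds modulo $p^{k-c}$. The idempotents that cut out the support now have denominators, which we bound through the different. This matches the two Sen lines modulo $p^{k/2-c}$.

\begin{remark}[Related work]
\begin{enumerate}[leftmargin=*]
\item Sen \cite{Sen88} and Destrempes \cite{Des} characterize finite Galois extensions $E$ of a local field $K$ by the semilinear representations of $\Gal(K_n/K)$ on the maximal orders of $E\otimes_KK_n$, where the $K_n$ are the layers of a $\bZ_p$-extension. See also \cite{Yam}.
\item For the full algebraic closure of a $p$-adic field $K$, rigidity is known. Fontaine \cite{Fon} proved that the continuous equivariant additive endomorphisms of $\mathbb C_p$ are the elements of $K$; another proof is in \cite{Fou}. The results of Mochizuki \cite{Moc} and Hoshi \cite{Hos} recover $K$ from the $G_K$-module $\mathbb C_p$. These results use the whole absolute Galois group, whereas Theorems \ref{thmA} and \ref{thmB} use a single Lie or finite quotient. Theorem \ref{thmC} may be compared with \cite{CSLMS}, where the abelianized Galois group is supplemented by $L$-series.
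\item The pairing in Proposition \ref{propdual} is an integral form of the simplest case of Fontaine's duality for almost $\mathbb C_p$-representations \cite{Fon}. Bounds for the cohomology of $\cO_{\mathbb C_p}$ that are uniform in the base field appear in \cite{BSSW}; we prove the variant we need. The approximation of a Lie extension by abelian layers is Sen's method \cite{Sen72,Sen73}. The identity \eqref{eqintro} is close in spirit to the description of locally analytic vectors by Berger and Colmez \cite{BC}, which we do not use.
\end{enumerate}
\end{remark}

\subsection*{Organization of the paper}
Section 2 collects classical facts. Section 3 establishes the integral duality, relates it to the Sen operator and proves \eqref{eqintro}. Section 4 deduces the rigidity theorems.

\subsection*{Notations and conventions}
A $p$-adic field is a finite extension of $\bQ_p$. We write $C$ for the completion of $\Qpb$, $v$ for its valuation with $v(p)=1$, $\Zpb$ for the integers of $\Qpb$, and $\kappa$ for the cyclotomic character. Homomorphisms and cochains of profinite groups are continuous.

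Let $F$ be algebraic over $\bQ$ or over $\bQ_p$. We denote by $\Emb(F)$ the set of embeddings $F\to\Qpb$, required to be $\bQ_p$-linear in the second case. Put
$$R_F=\varprojlim_m\cO_F/p^m,\qquad\widehat F=R_F[1/p],\qquad v(x)=\inf_{\iota\in\Emb(F)}v(\iota x)\quad(x\in\widehat F),$$
so that $R_F=\{x:v(x)\geq0\}$. If $F$ is a number field, then $\widehat F=\prod_{\fp|p}F_\fp$. If $F$ has finite degree, $\Tr_F:\widehat F\to\bQ_p$ is the trace and $R_F^\vee$ is the lattice dual to $R_F$ for the trace form. An additive map $\cO_L\to\cO_{L'}$ extends to a continuous $\bQ_p$-linear map $\widehat L\to\widehat{L'}$, denoted by the same letter.

An embedding $\iota$ of a $\Gamma$-extension $L/K$ into $\Qb$ or $\Qpb$ defines a homomorphism $\rho_\iota$ to $\Gamma$ by the rule $\sigma\iota=\iota\rho_\iota(\sigma)$. Its source is the subgroup of $G_\bQ$, resp. $G_{\bQ_p}$, fixing $\iota(K)$.

\section{Preliminaries}

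\subsection{Theorems of Ax, Tate and Sen}

\begin{theorem}[\cite{Ax}]\label{thmAx}
Let $F\subseteq\Qpb$ be an extension of $\bQ_p$, and let $y\in C$ and $t\in\mathbb R$ satisfy $v(\sigma y-y)\geq t$ for all $\sigma\in G_F$. Then there is $z\in F$ with $v(y-z)\geq t-2$.
\end{theorem}

Ax's constant is $p/(p-1)^2\leq2$. The case $y\in C$ follows from the case $y\in\Qpb$ by density.

\begin{theorem}[{\cite[Proposition 9]{Tat}}]
Let $F_\infty$ be a totally ramified $\bZ_p$-extension of a $p$-adic field and let $M/F_\infty$ be finite. Then $\Tr_{M/F_\infty}(\cO_M)$ contains the maximal ideal of $\cO_{F_\infty}$.
\end{theorem}

Averaging against an element of trace $p$ gives, for all $m\geq1$,
\begin{equation}\label{eqTate}
p\,H^1(G_{F_\infty},\Zpb/p^m)=0,\qquad p\,(\Zpb/p^m)^{G_{F_\infty}}\subseteq\cO_{F_\infty}/p^m.
\end{equation}

\begin{theorem}[{\cite{Sen80}; see also \cite[Sec. 1.2]{BC}}]\label{thmSen}
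Let $F$ be a $p$-adic field and $\rho:G_F\to\GL_h(\bZ_p)$ a homomorphism.
\begin{enumerate}
\item There are a finite extension $F'/F$ and matrices $P\in\GL_h(C)$, $\Phi\in M_h(F')$ such that
$$P^{-1}\rho(\sigma)\sigma(P)=\exp(\log\kappa(\sigma)\,\Phi)\qquad(\sigma\in G_{F'}).$$
The Sen operator $\Theta_\rho=P\Phi P^{-1}$ is independent of these choices.
\item The Lie algebra of the image of inertia is the smallest $\bQ_p$-subspace of $M_h(\bQ_p)$ whose $C$-span contains $\Theta_\rho$.
\end{enumerate}
\end{theorem}

\subsection{Compact $p$-adic Lie groups}
We refer to \cite[Chapters 4 and 7--9]{DDMS}. The group $\Gamma$ embeds in some $\GL_h(\bZ_p)$, and we fix such an embedding. The set $\fg_0=\log\Gamma_0$ is an $\Ad(\Gamma)$-stable lattice in $\fg$ with $[\fg_0,\fg_0]\subseteq2p\,\fg_0$. The groups $\Gamma_k=\exp(p^k\fg_0)$ are open, normal and torsion free. By the Campbell--Hausdorff formula,
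$$\chi_k=p^{-k}\log:\ \Gamma_k/\Gamma_{2k}\longrightarrow\fg_0/p^k\fg_0$$
is an isomorphism of groups. We fix a basis of $\fg_0$. The valuation of a vector in $\fg\otimes\widehat F$, in $\fg_C=\fg\otimes C$, or in their exterior squares, is the minimum of the valuations of its coordinates.

\subsection{Class field theory and differents}
For a $p$-adic field $F$, we normalize $\rec_F:F^\times\to G_F^{\rm ab}$ so that $\kappa(\rec_Fu)=N_{F/\bQ_p}(u)$ for units $u$. For a number field $F$, let $\rec_F:\widehat F^\times\to G_F^{\rm ab}$ be the product of the local maps above $p$. In both cases set
$$r_F:R_F\longrightarrow G_F^{\rm ab},\qquad r_F(a)=\rec_F(\exp(p^2a)).$$
This homomorphism is equivariant for automorphisms of $F$. If $M/F$ is finite, the image of $r_M(a)$ in $G_F^{\rm ab}$ is $r_F(\Tr_{M/F}a)$.

\begin{definition}
For $\chi\in\Hom(G_F,\bZ/p^m)$, let $w(\chi)\in R_F^\vee/p^m$ be the element such that
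$$\Tr_F(a\,w(\chi))=\chi(r_F(a))\qquad(a\in R_F).$$
The same formula attaches an element of $R_F^\vee$ to a $\bZ_p$-valued character.
\end{definition}

The formation of $w(\chi)$ commutes with reduction modulo smaller powers of $p$, with restriction to finite extensions, and with localization at the primes above $p$.

For a $p$-adic field $F$, let $\delta(F)$ be the valuation of its different over $\bQ_p$.

\begin{lemma}\label{lemdiff}
\begin{enumerate}
\item Let $M/F$ be an abelian extension of $p$-adic fields and $\fa\subseteq\cO_F$ a nonzero ideal such that $r_F(\fa)$ acts trivially on $M$. Then $\delta(M)\leq\delta(F)+v(\fa)+2$.
\item Let $F_1\subseteq F_2\subseteq\cdots$ be a finite or infinite tower of $p$-adic fields such that $F_k/F_{\lceil k/2\rceil}$ is abelian of exponent dividing $p^{\lfloor k/2\rfloor}$ for all $k$. Then
$$\delta(F_k)\leq\delta(F_1)+k+2\lceil\log_2k\rceil.$$
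\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every character of $\Gal(M/F)$ is trivial on $\exp(p^2\fa)=1+p^2\fa$, so its conductor divides $p^2\fa$. By the conductor-discriminant formula, $\delta(M)-\delta(F)$ is the average of the valuations of these conductors.

(2) Part (1) with $\fa=(p^{\lfloor k/2\rfloor})$ gives $\delta(F_k)-k\leq\delta(F_{\lceil k/2\rceil})-\lceil k/2\rceil+2$. Now iterate.
\end{proof}

\section{Duality and the Sen Operator}

\subsection{Integral local duality}

\begin{proposition}\label{propdual}
Let $F$ be a $p$-adic field and $m\geq1$. There is an $\cO_F$-linear map
$$w:H^1(G_F,\Zpb/p^m)\longrightarrow R_F^\vee/p^m$$
which sends the class of each $\chi\in\Hom(G_F,\bZ/p^m)$ to $w(\chi)$, and whose kernel is killed by $p^8$.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $U$ be the group of $y\in\Qpb^\times$ with $y^{p^m}\in1+p^2\Zpb$, taken modulo $1+p^2\Zpb$. The map $y\mapsto p^{-2}\log(y^{p^m})$ gives an exact sequence of discrete $(\bZ/p^m)[G_F]$-modules
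$$0\to\mu_{p^m}\to U\to\Zpb/p^m\to0.$$
Denote its connecting maps by $\partial$. For $a\in\cO_F$, the class $\partial a$ is the Kummer class of $\exp(p^2a)$, and $\partial(a\chi)=\partial a\cup\chi$. By the cohomological description of the reciprocity map \cite[XIV, \S1]{SerLF}, the invariant of this class in $H^2(G_F,\mu_{p^m})=\bZ/p^m$ is $\chi(r_F(a))$, up to a universal sign. We absorb the sign into the invariant map and define $w(\xi)$ by
$$\Tr_F(a\,w(\xi))=\mathrm{inv}\,\partial(a\xi)\qquad(a\in\cO_F).$$
This map is $\cO_F$-linear and has the required values on characters.

\emph{A very ramified $\bZ_p$-extension.} The lattice $\Lambda=\log\cO_F^\times$ contains $p^2\cO_F$, and
$$[\Lambda:p^2\cO_F]\leq\#(\cO_F/p^2)^\times<[\cO_F:p^2\cO_F].$$
Hence $\cO_F\not\subseteq\Lambda$. So there is a $\bQ_p$-linear form $\ell$ on $F$ with $\ell(\Lambda)=\bZ_p$ and $\ell(\cO_F)\not\subseteq\bZ_p$. Choose $\psi:G_F\to\bZ_p$ with $\psi\circ\rec_F=\ell\circ\log$ on units. It cuts out a totally ramified $\bZ_p$-extension $F_\infty=\bigcup_nF_n$. The element $\omega=w(\psi)$ does not lie in $p^2R_F^\vee$. As $\cO_F$ is a valuation ring, it follows that
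\begin{equation}\label{eqomega}
p^2R_F^\vee\subseteq\omega\cO_F.
\end{equation}
For $y\in\cO_{F_n}$ and $a\in\cO_F$, the element $r_F(\Tr_{F_n/F}(ay))$ acts trivially on $F_n$. Thus $\omega\Tr_{F_n/F}(y)\in p^nR_F^\vee$, and \eqref{eqomega} yields
\begin{equation}\label{eqtrace}
\Tr_{F_n/F}(\cO_{F_n})\subseteq p^{n-2}\cO_F.
\end{equation}

\emph{The kernel.} Let $\gamma\in\Gal(F_\infty/F)$ satisfy $\psi(\gamma)=1$, and let $\xi\in H^1(G_F,\Zpb/p^m)$. By \eqref{eqTate} and the inflation-restriction sequence, $p^2\xi$ comes from
$$H^1(\Gal(F_\infty/F),\cO_{F_\infty}/p^m)=\cO_{F_\infty}/(p^m,\gamma-1),$$
say from $y\in\cO_{F_n}$. By \eqref{eqtrace}, $a=p^{2-n}\Tr_{F_n/F}(y)$ lies in $\cO_F$. The element $p^2y-a$ has trace zero, so it equals $(\gamma-1)z$ for some $z\in F_n$. By Theorem \ref{thmAx} we may assume $v(z)\geq-2$. Then $p^4y-p^2a\in(\gamma-1)\cO_{F_n}$, that is,
$$p^6\xi=p^2a\,\psi.$$
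If $w(\xi)=0$, then $p^2a\omega\in p^mR_F^\vee$. By \eqref{eqomega} we get $p^4a\in p^m\cO_F$, and so $p^8\xi=0$.
\end{proof}

\begin{corollary}\label{corkey}
Let $H$ be a finite group. Let $M/F$ and $M'/F'$ be $H$-extensions, both of $p$-adic fields or both of number fields, and let $f:\cO_M\to\cO_{M'}$ be additive and $H$-equivariant. For $\chi\in\Hom(H,\bZ/p^m)$, write $w(\chi)$ and $w'(\chi)$ for the elements attached to $\chi$ over $F$ and over $F'$. Then, for finitely many such characters $\chi^{(i)}$ and elements $a_i\in R_F$,
$$\sum_ia_i\,w(\chi^{(i)})=0\quad\Longrightarrow\quad p^{10}\sum_if(a_i)\,w'(\chi^{(i)})=0.$$
\end{corollary}

\begin{proof}
In the $p$-adic case, the kernel of $H^1(H,\cO_M/p^m)\to H^1(G_F,\Zpb/p^m)$ is killed by $p^2$. Indeed, if an inflated cocycle is the coboundary of $y\in\Zpb/p^m$, then $y$ is fixed by $G_M$, and $p^2y\in\cO_M/p^m$ by Theorem \ref{thmAx}. Proposition \ref{propdual} therefore gives an $R_F$-linear map
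$$w:H^1(H,\cO_M/p^m)\to R_F^\vee/p^m$$
with kernel killed by $p^{10}$. In the number field case, Shapiro's lemma identifies the source with the product of the corresponding local groups at the primes of $F$ above $p$, so we again have such a map.

The hypothesis now shows that the class $\sum a_i\chi^{(i)}$ is killed by $p^{10}$. So is its image $\sum f(a_i)\chi^{(i)}$ in $H^1(H,\cO_{M'}/p^m)$. Apply $w'$.
\end{proof}

\subsection{Approximating the Sen operator}\label{secapprox}
Let $K$ be a $p$-adic field or a number field. Let $N$ be a positive even integer or $\infty$, with $\Gamma_\infty=1$, and let $L/K$ be a $\Gamma/\Gamma_N$-extension. Put $L_k=L^{\Gamma_k}$ and $R_k=R_{L_k}$. For $2\leq2k\leq N$, choose a lift of $w(\chi_k)$ to $\fg_0\otimes R_k^\vee$ and let $\Theta_k$ be $p^k$ times this lift. Thus
\begin{equation}\label{eqdefTheta}
\Tr_{L_k}(a\Theta_k)\equiv\log r_{L_k}(a)\pmod{p^{2k}\fg_0}\qquad(a\in R_k),
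\end{equation}
where $r_{L_k}(a)$ is viewed in $\Gamma_k/\Gamma_{2k}$. This congruence determines $\Theta_k$ modulo $p^{2k}\fg_0\otimes R_k^\vee$. For $\gamma\in\Gamma$, we write $\gamma\Theta_k$ for the action on the coordinates.

\begin{proposition}\label{propest}
There is an integer $c$, depending only on $K$, $\Gamma$ and $\Gamma_0$, such that for $1\leq l\leq k$ with $2k\leq N$, and for all choices of lifts:
\begin{enumerate}
\item $R_k^\vee\subseteq p^{-k-c}R_k$;
\item $v(\Theta_k)\geq-c$ and $v(\Theta_k-\Theta_l)\geq l-c$;
\item $v(\gamma\Theta_k-\Ad(\gamma)^{-1}\Theta_k)\geq k-c$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\iota\in\Emb(L)$ and let $F_k$ be the closure of $\iota(L_k)$. The degree of $F_1$ is bounded, so only finitely many fields $F_1$ can occur. Lemma \ref{lemdiff}(2) gives, with a uniform constant $c_1$,
\begin{equation}\label{eqcrude}
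\delta(F_k)\leq k+2\lceil\log_2k\rceil+c_1.
\end{equation}
Suppose that $2k+2\leq N$ and $a\in R_{k+1}$. The image of $r_{L_{k+1}}(a)$ in $\Gamma_k/\Gamma_{2k}$ is $r_{L_k}(\Tr_{L_{k+1}/L_k}a)$. So \eqref{eqdefTheta} shows that $\Tr_{L_{k+1}}(a(\Theta_{k+1}-\Theta_k))\in p^{2k}\fg_0$. In other words,
\begin{equation}\label{eqstep}
\Theta_{k+1}-\Theta_k\in p^{2k}\fg_0\otimes R_{k+1}^\vee.
\end{equation}
By \eqref{eqcrude} and \eqref{eqstep}, there is a uniform integer $c_2$ with $v(\Theta_k)\geq-c_2$.

We use this to improve \eqref{eqcrude}. Let $2k\leq N$ and $\fa=\cO_{F_k}\cap p^{2k+c_2}R_{F_k}^\vee$. By \eqref{eqdefTheta}, $r_{F_k}(\fa)$ acts trivially on $F_{2k}$. Lemma \ref{lemdiff}(1) and \eqref{eqcrude} give
$$\delta(F_{2k})\leq\max(\delta(F_k),2k+c_2)+2\leq2k+c_3.$$
Since $\delta(F_k)$ is nondecreasing in $k$, this proves (1). The rest of (2) follows from (1) and \eqref{eqstep}.

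Finally, $r_{L_k}(\gamma^{-1}a)=\gamma^{-1}r_{L_k}(a)\gamma$. By \eqref{eqdefTheta}, the difference in (3) lies in $p^{2k}\fg_0\otimes R_k^\vee$, and (1) applies.
\end{proof}

If $N=\infty$, we obtain a limit
$$\Theta=\lim_k\Theta_k\in\fg\otimes\widehat L,\qquad\gamma\Theta=\Ad(\gamma)^{-1}\Theta\quad(\gamma\in\Gamma).$$

\begin{proposition}\label{propSen}
For every $\iota\in\Emb(L)$ we have $\iota(\Theta)=p^2\Theta_{\rho_\iota}$.
\end{proposition}

\begin{proof}
Put $\rho=\rho_\iota$, take $F',P,\Phi$ as in Theorem \ref{thmSen}, and keep the notation $F_k$ of the previous proof. Let $M_k=F_kF'(\mu_{p^k})$. Lemma \ref{lemdiff}(2) applies to this tower, so $2k-\delta(M_k)\to\infty$.

Let $k$ be large. We write $O(p^t)$ for a matrix of valuation at least $t-c$, where $c$ is independent of $k$ and of $\sigma$. For $\sigma\in G_{M_k}$, both $\log\rho(\sigma)$ and $\log\kappa(\sigma)$ are $O(p^k)$, and
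$$\sigma(P)P^{-1}=\rho(\sigma)^{-1}\exp(\log\kappa(\sigma)\Theta_\rho)=1-\log\rho(\sigma)+\log\kappa(\sigma)\Theta_\rho+O(p^{2k}).$$
By Theorem \ref{thmAx} we can write $P=(1+Q)P_k$ with $P_k\in\GL_h(M_k)$ and $Q=O(p^k)$. Then $\sigma(P)P^{-1}=1+\sigma Q-Q+O(p^{2k})$. The matrix $T_k=P_k\Phi P_k^{-1}$ has entries in $M_k$ and equals $\Theta_\rho+O(p^k)$. Therefore
$$\log\rho(\sigma)-\log\kappa(\sigma)\,T_k=Q-\sigma Q+O(p^{2k}).$$
Multiply by $p^{c-k}$, with $c$ a large enough integer. We find that $p^c\chi_k$ and $p^cT_k\cdot p^{-k}\log\kappa$ define the same matrix of classes in $H^1(G_{M_k},\Zpb/p^k)$. Over $M_k$ we have $w(\chi_k)=p^{-k}\iota(\Theta_k)$, and $w(p^{-k}\log\kappa)=p^{2-k}$ by our normalization of $\rec$. Proposition \ref{propdual} gives
$$\iota(\Theta_k)-p^2T_k\in p^{2k-c}M_h(R_{M_k}^\vee).$$
Let $k$ tend to infinity.
\end{proof}

\subsection{Equivariant maps}
Let $L/K$ and $L'/K'$ be $\Gamma/\Gamma_N$-extensions, both of $p$-adic fields or both of number fields. Objects attached to $L'$ carry a prime. Let $f:\cO_L\to\cO_{L'}$ be additive and equivariant. We apply $f$ to vectors coordinatewise.

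\begin{proposition}\label{propwedge}
\begin{enumerate}
\item There is an integer $c$, depending only on $K,K',\Gamma,\Gamma_0$, such that
$$v\big(f(x\Theta_k)\wedge\Theta_k'\big)\geq k-c\qquad(2\leq2k\leq N,\ x\in R_k).$$
\item If $N=\infty$, then $f(x\Theta)\wedge\Theta'=0$ for all $x\in\widehat L$.
\item Let $N=\infty$, let $\fp$ be a prime of $K$ above $p$ with finite inertia groups in $\Gamma$, and let $e_\fp\in R_K$ be the corresponding idempotent. Then $f(e_\fp x)\,\Theta'=0$ for all $x\in\widehat L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be as in Proposition \ref{propest}, for both base fields. For two coordinates $i,i'$ we have the tautological relation
$$(p^cx\Theta_{k,i})\,w(\chi_{k,i'})-(p^cx\Theta_{k,i'})\,w(\chi_{k,i})=0,$$
whose coefficients lie in $R_k$. Corollary \ref{corkey}, with $H=\Gamma_k/\Gamma_{2k}$ and $m=k$, gives
$$f(x\Theta_{k,i})\Theta'_{k,i'}-f(x\Theta_{k,i'})\Theta'_{k,i}\in p^{2k-c-10}R_k'^{\,\vee}\subseteq p^{k-2c-10}R_k'.$$
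This is (1). We get (2) by letting $k\to\infty$ and using the density of $\bigcup_kR_k[1/p]$ in $\widehat L$.

In (3), the extension $L/L_k$ is unramified above $\fp$, because $\Gamma_k$ is torsion free. So $e_\fp w(\chi_k)=0$. Corollary \ref{corkey} gives $v(f(e_\fp x)\Theta_k')\geq k-c-10$ for $x\in R_k$, and we pass to the limit as before.
\end{proof}

\subsection{The stabilizer of the Sen lines}
For a $\Gamma$-extension $L/K$, let $Z_L\subseteq\Gamma$ be the closed subgroup of those $\gamma$ for which $\Ad(\gamma)$ preserves $C\,\iota(\Theta)$ for every $\iota\in\Emb(L)$. It is normal, since $\Ad(\gamma)^{-1}\iota(\Theta)=(\iota\gamma)(\Theta)$. Condition (R1) makes sense for $p$-adic $K$ as well.

\begin{lemma}\label{lemstab}
If $L/K$ satisfies {\rm (R1)}, the Lie algebra of $Z_L$ is $\fz$. If moreover $\Gamma$ acts faithfully on $\fg$, then $Z_L=1$.
\end{lemma}

\begin{proof}
The $C$-span of the vectors $\iota(\Theta)$ is stable under $G_{\bQ_p}$. Its reduced echelon basis is therefore fixed by $G_{\bQ_p}$, so the span is defined over $\bQ_p$. By Theorem \ref{thmSen}(2), Proposition \ref{propSen} and (R1), it is all of $\fg_C$.

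The Lie algebra $\fn$ of $Z_L$ is an ideal containing $\fz$. The operators $\ad X$ with $X\in\fn_C$ have a spanning set of common eigenvectors, so they commute with each other. Suppose that $[X,\theta]=\mu\theta$ with $X\in\fn$, $\theta=\iota(\Theta)\neq0$ and $\mu\neq0$. Then $\theta\in\fn_C$, and $\mu\ad\theta=[\ad X,\ad\theta]=0$. So $\theta$ is central, contradicting $[X,\theta]\neq0$. Hence $\ad X=0$ for all $X\in\fn$, and $\fn=\fz$.

If the adjoint action is faithful, then $\fz=0$ and $Z_L$ is a finite normal subgroup. Its centralizer is open, so it acts trivially on $\fg$ and is trivial.
\end{proof}

\section{Rigidity}

\subsection{Lie extensions of number fields}
Let $L/K$ and $L'/K'$ be $\Gamma$-extensions of number fields, and let $f:\cO_L\to\cO_{L'}$ be a nonzero equivariant additive map. Fix an embedding $y':L'\to\Qb$ and put $\rho'=\rho_{y'}$.

Let $Y$ be the profinite set of embeddings $L\to\Qb$. The algebra $L\otimes_\bQ\Qb$ is the algebra of locally constant $\Qb$-valued functions on $Y$, and $y'\circ f$ extends to a nonzero $\Qb$-linear form $\lambda$ on it. Call an open and closed subset $V\subseteq Y$ \emph{null} if $\lambda$ kills every function supported in $V$. Let $S\subseteq Y$ be the complement of the union of the null sets. By compactness, $\lambda$ kills every function vanishing on $S$. In particular $S$ is not empty.

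For $\sigma\in G_{y'(K')}$ and $x\in L$ we have $\sigma(\lambda(x))=\lambda(\rho'(\sigma)x)$. The two sides extend to $\Qb$-linear forms with supports $\sigma S$ and $S\rho'(\sigma)$, respectively. Hence
\begin{equation}\label{eqsupp}
\sigma\,S\,\rho'(\sigma)^{-1}=S\qquad(\sigma\in G_{y'(K')}).
\end{equation}

\begin{lemma}\label{lemsupp}
Let $y\in S$. For every embedding $j:\Qb\to\Qpb$ we have
$$jy'(\Theta')\in C\cdot jy(\Theta).$$
Consequently, if $\gamma\in\Gamma$ and $y\gamma\in S$, then $\gamma\in Z_{L'}$.
\end{lemma}

\begin{proof}
Put $\iota=jy$, $\theta=\iota(\Theta)$ and $\theta'=jy'(\Theta')$, and suppose that $\theta'\notin C\theta$. Let $A$ be the $p$-adic completion of $\cO_L\otimes_\bZ\cO_C$, and let $B=A[1/p]$. The map $jy'f$ extends to a continuous $C$-linear form $\lambda_j$ on $B$, and $\iota$ extends to a continuous $C$-algebra homomorphism $B\to C$.

There is $b\in B$ with $\iota(b)\neq0$ and $\lambda_j(bB)=0$. If $\theta\neq0$, a suitable coordinate of $(\Theta\otimes1)\wedge(1\otimes\theta')$ has these properties, by Proposition \ref{propwedge}(2). If $\theta=0$, the prime $\fp$ of $K$ defined by $\iota$ has finite inertia, by Theorem \ref{thmSen}(2) and Proposition \ref{propSen}. Then $b=e_\fp\otimes1$ works, by Proposition \ref{propwedge}(3).

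We may assume $b\in A$. Choose an integer $t>v(\iota(b))+1$ and write $b=b_0+p^ta$, with $a\in A$ and $b_0\in\cO_{L_l}\otimes\cO_C$ for some $l$. Let $V$ be the set of embeddings that agree with $y$ on $L_l$. Its characteristic function $e\in L_l\otimes\Qb$ becomes an element of $B$ through $j$, and
$$eb=e\,(\iota(b_0)+p^ta).$$
The second factor lies in $\iota(b_0)(1+pA)$, so it is a unit of $B$. Thus $eB\subseteq bB$ and $V$ is null. This contradicts $y\in S$.

If also $y\gamma\in S$, then $C\theta'=C\theta=C\Ad(\gamma)^{-1}\theta$ whenever $\theta'\neq0$. Every element of $\Emb(L')$ has the form $jy'$, so $\gamma\in Z_{L'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Part (1), (a) implies (b).} Choose $y\in S$ and put $\rho=\rho_y$. Let $M\subseteq\Qb$ be a number field containing $y(K)$ and $y'(K')$. For $\sigma\in G_M$, put $z(\sigma)=\rho(\sigma)\rho'(\sigma)^{-1}$. By \eqref{eqsupp} we have $yz(\sigma)=\sigma y\rho'(\sigma)^{-1}\in S$. So $z(\sigma)\in Z_{L'}$ by Lemma \ref{lemsupp}.

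The Lie algebra of $Z_{L'}$ is $\fz$, by Lemma \ref{lemstab}. After enlarging $M$, we may thus assume that $\rho$ and $\rho'$ map $G_M$ into $\Gamma_0$, and that $z$ maps it into $\exp(\fz\cap\fg_0)$. The latter group is central in $\Gamma_0$ and isomorphic to $\bZ_p^{\dim\fz}$. So $z$ is a homomorphism, and $\log\rho-\log\rho'=\log z$ takes values in $\fz$. If $\fz=0$, we are done.

Assume $\fz\neq0$. Fix $j:\Qb\to\Qpb$, and put $\theta=jy(\Theta)$ and $\theta'=jy'(\Theta')$. Let $\mathfrak d\subseteq\fg\oplus\fg$ be the Lie algebra of the image under $(\rho,\rho')$ of the inertia group of $G_M$ at $j$. By Theorem \ref{thmSen}(2) for $\rho\oplus\rho'$ and Proposition \ref{propSen}, $\mathfrak d$ is the smallest subspace whose $C$-span contains $(\theta,\theta')$. It follows that $\theta-\theta'\in\fz_C$. On the other hand, $\theta'\notin\fz_C$ by (R2), and $\theta\in C\theta'$ by Lemma \ref{lemsupp}. Hence $\theta=\theta'$, and $\mathfrak d$ lies in the diagonal.

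So $z$ has finite image on every inertia group above $p$. Its target is torsion free, so it is unramified above $p$. A homomorphism to a power of $\bZ_p$ is unramified at all other places. The finiteness of the class number of $M$ now gives $z=1$.

\emph{Part (1), (b) implies (a).} View $L$ and $L'$ in $\Qb$, and let $M\supseteq KK'$ be a number field with $\rho=\rho'$ on $G_M$. For $x\in\cO_L$, set
$$f(x)=\sum_{\sigma\in G_{K'}/G_M}\sigma\big(\rho'(\sigma)^{-1}x\big).$$
Each term depends only on the coset of $\sigma$, since $G_M$ acts on $L$ through $\rho=\rho'$. Reindexing the sum gives $\tau(f(x))=f(\rho'(\tau)x)$ for $\tau\in G_{K'}$. So $f$ takes values in $\cO_{L'}$ and is equivariant. Moreover $f(1)=[M:K']\neq0$.

\emph{Part (2).} Let $a\in K$. Since $f$ is $K$-linear, $\lambda$ kills all multiples of the function $y\mapsto y(a)-y'(a)$. So the elements of $S$ agree with $y'$ on $K$, and they lie in a single $\Gamma$-orbit. By Lemmas \ref{lemstab} and \ref{lemsupp}, $S$ is a single point $y$. Then $\lambda$ is a multiple of evaluation at $y$:
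$$y'(f(x))=y'(f(1))\,y(x)\qquad(x\in L).$$
Hence $f(1)$ is a nonzero element of $\cO_K$, and $f(1)^{-1}f$ is an equivariant homomorphism of $K$-algebras $L\to L'$. It is bijective, as one sees by comparing the degrees of the finite layers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corAV}]
Use the given isomorphism $\alpha$ to view both division fields as $\Gamma$-extensions. Comparing Lie algebras, we get $\dim A=\dim A'=g$ and $\fg=\mathfrak{gsp}_{2g}$. The nonzero proper ideals of $\fg$ are $\fz$ and $\mathfrak{sp}_{2g}$. At each place above $p$, the Sen operator of $A'$ has eigenvalues $0$ and $1$, each with multiplicity $g$. So it is neither scalar nor of trace zero, and (R1) and (R2) hold.

By Theorem \ref{thmA}, after replacing $A$ by a conjugate, the representations on the Tate modules satisfy $\rho_{A'}=\alpha\circ\rho_A$ on an open subgroup of $G_\bQ$. Every automorphism of $\mathfrak{sp}_{2g}$ is conjugation by an element of $\GSp_{2g}(\bQ_p)$. After a change of basis, $\alpha(\gamma)\gamma^{-1}$ is therefore scalar for $\gamma$ near $1$. So $\rho_{A'}=\eta\rho_A$ on an open subgroup, for some character $\eta$. Both determinants equal $\kappa^g$, so $\eta$ has finite order. We conclude by Faltings' isogeny theorem \cite{Fal}.
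\end{proof}

\subsection{Finite extensions of $p$-adic fields}
In this subsection $\fg$ is nonzero and semisimple, and $\Gamma$ acts faithfully on it. We first make Lemma \ref{lemstab} quantitative.

\begin{lemma}\label{lemquant}
Let $K$ be a $p$-adic field. There is an integer $c$ such that, for every $k\geq c$ and every $\Gamma/\Gamma_{2k}$-extension of $K$, we have $v(\Theta_k)\leq c$ and
$$v\big(\Ad(\gamma)\Theta_k\wedge\Theta_k\big)\geq n+c\quad\Longrightarrow\quad\gamma\in\Gamma_n\qquad(\gamma\in\Gamma,\ n\geq1).$$
\end{lemma}

\begin{proof}
We view all extensions inside $\Qpb$. Let $\cX_k$ be the finite set of surjections $G_K\to\Gamma/\Gamma_{2k}$. Then $\cX=\varprojlim_k\cX_k$ is the compact set of surjections $G_K\to\Gamma$.

Fix $\rho\in\cX$ and let $\theta\in\fg_C$ be the corresponding $\Theta$. The Lie algebra of inertia is an ideal with abelian quotient, so it equals $\fg$ and (R1) holds. All the vectors $\iota(\Theta)$ are conjugate to $\theta$ under $G_{\bQ_p}$, so Lemma \ref{lemstab} says that the line $C\theta$ has trivial stabilizer in $\Gamma$. In particular $[X,\theta]\wedge\theta\neq0$ for all nonzero $X\in\fg$.

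By the compactness of $\fg_0\smallsetminus p\fg_0$, there are an integer $c_1\geq1$ and a ball $B_\rho$ around $\theta$ such that
$$|v(\theta_1)|\leq c_1,\qquad v([X,\theta_1]\wedge\theta_1)\leq c_1\qquad(\theta_1\in B_\rho,\ X\in\fg_0\smallsetminus p\fg_0).$$
Put $q(\gamma,\theta_1)=v(\Ad(\gamma)\theta_1\wedge\theta_1)$. We have $\Ad(\exp p^iX)\equiv1+p^i\ad X\pmod{p^{2i}}$. So $q(\gamma,\theta_1)\leq i+c_1$ for $\gamma\in\Gamma_i\smallsetminus\Gamma_{i+1}$ and $i>3c_1$. The vector $\Ad(\gamma)\theta\wedge\theta$ does not vanish on the compact set $\Gamma\smallsetminus\Gamma_{3c_1+1}$. After shrinking $B_\rho$, the function $q$ is therefore bounded above for $\gamma$ in this set. We conclude that both assertions hold, with a constant depending on $\rho$, for every vector of $B_\rho$ in place of $\Theta_k$.

By Proposition \ref{propest}(2), there is $k_\rho$ with the following property: if $k\geq k_\rho$ and $\rho_1\in\cX_k$ has the same image as $\rho$ in $\cX_{k_\rho}$, then the vector $\Theta_k$ of $\rho_1$ lies in $B_\rho$. Say that such a $\rho_1$ is covered by $\rho$, and use the same word for elements of $\cX$. Finitely many $\rho$ cover $\cX$. For large $k$, the elements of $\cX_k$ that they do not cover form an inverse system of finite sets with empty limit. These sets are therefore empty for large $k$.
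\end{proof}

\begin{theorem}\label{thmfinite}
Let $K$ and $K'$ be finite extensions of a $p$-adic field $K_0\subseteq\Qpb$. There is a constant $c_0$, depending only on $K,K',\Gamma,\Gamma_0$, with the following property. Let $L/K$ and $L'/K'$ be $\Gamma/\Gamma_{2k}$-extensions, let $f:\cO_L\to\cO_{L'}$ be $\cO_{K_0}[\Gamma]$-linear, and let $n\geq1$ satisfy
$$k\geq2n+v(f(1))+c_0.$$
Then there are $K_0$-embeddings $\iota,\iota'$ of $L,L'$ into $\Qpb$ such that $\rho_\iota\equiv\rho_{\iota'}\pmod{\Gamma_n}$ on $G_{\iota(K)\iota'(K')}$.
\end{theorem}

\begin{proof}
Fix an integer $c\geq1$ that works in Propositions \ref{propest} and \ref{propwedge} and in Lemma \ref{lemquant}, for both base fields. Set
$$c_0=14c+2,\qquad t=n+5c,\qquad l=t+2c+1.$$
Then $l\leq k$. Choose any $K_0$-embedding $\iota'$ and put $\theta'=\iota'(\Theta_k')$.

\emph{Step 1: there is a $K_0$-embedding $\iota$ with $v(\iota(\Theta_k)\wedge\theta')>t$.} Let $A=\cO_{L_k}\otimes_{\cO_{K_0}}\cO_C$, and let $\lambda$ be the $C$-linear extension of $\iota'f$ to $A[1/p]$. Consider the vectors
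$$b=(\Theta_k\otimes1)\wedge(1\otimes\theta'),\qquad b^0=(\Theta_l\otimes1)\wedge(1\otimes\theta'),$$
with coordinates $b_\nu,b_\nu^0\in A[1/p]$. By Propositions \ref{propwedge}(1) and \ref{propest}(2),
$$\lambda(b_\nu A)\subseteq p^{k-c}\cO_C,\qquad b_\nu-b_\nu^0\in p^{l-2c}A=p^{t+1}A.$$
Each $K_0$-embedding $\tau$ of $L_l$ defines a primitive idempotent of $L_l\otimes_{K_0}C$, namely $e_\tau=\sum_ix_i\otimes\tau(x_i^*)$. Here $(x_i)$ is an $\cO_{K_0}$-basis of $\cO_{L_l}$ and $(x_i^*)$ is the dual basis for $\Tr_{L_l/K_0}$. The $x_i^*$ lie in $R_l^\vee$, so $e_\tau\in p^{-l-c}A$ by Proposition \ref{propest}(1).

Suppose that no $\iota$ exists. Then for each $\tau$ there is $\nu$ such that $\beta=\tau(b_\nu^0)$ has valuation at most $t$. We can write
$$e_\tau b_\nu=e_\tau\beta u,\qquad u=1+\beta^{-1}(b_\nu-b_\nu^0)\in1+pA\subseteq A^\times.$$
So $e_\tau\in p^{-t-l-c}b_\nu A$, and $v(\lambda(e_\tau))\geq k-t-l-2c$. Summing over $\tau$, we get
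$$v(f(1))=v(\lambda(1))\geq k-t-l-2c=k-2n-14c-1.$$
This contradicts the hypothesis on $k$.

\emph{Step 2: comparison of the representations.} Put $\theta=\iota(\Theta_k)$. Both $v(\theta)$ and $v(\theta')$ lie in $[-c,c]$. For nonzero $x,x'\in\fg_C$, write $x\sim x'$ if
$$v(x\wedge x')-v(x)-v(x')\geq t-2c.$$
This says that $x$ and $x'$ define the same point of projective space over $\cO_C/p^{t-2c}$. So $\sim$ is an equivalence relation, and it is preserved by $\Ad(\Gamma)$ and by $G_{\bQ_p}$. By Step 1, $\theta\sim\theta'$.

Let $\sigma\in G_{\iota(K)\iota'(K')}$, and let $\gamma,\gamma'\in\Gamma$ lift $\rho_\iota(\sigma),\rho_{\iota'}(\sigma)$. Proposition \ref{propest}(3) justifies the first and third steps in the chain
$$\Ad(\gamma)^{-1}\theta\ \sim\ \sigma\theta\ \sim\ \sigma\theta'\ \sim\ \Ad(\gamma')^{-1}\theta'\ \sim\ \Ad(\gamma')^{-1}\theta.$$
Hence $v(\Ad(\gamma'\gamma^{-1})\theta\wedge\theta)\geq t-4c=n+c$. Lemma \ref{lemquant} gives $\gamma'\gamma^{-1}\in\Gamma_n$.
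\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
An isomorphism $f$ restricts to an $\cO_K$-linear automorphism of $\cO_K$ on $\Gamma$-invariants, so $f(1)$ is a unit. Put $k=\lfloor N/2\rfloor$ and apply Theorem \ref{thmfinite}, with $K_0=K=K'$, to the restriction of $f$ to $\Gamma_{2k}$-invariants. The constant $c=2c_0$ works.
\end{proof}

\subsection{Maximal abelian extensions}

\begin{proof}[Proof of Theorem \ref{thmC}]
Identify the two Galois groups with one group $G$. In both cases $\Hom(G,\bZ/p^m)=\Hom(G_K,\bZ/p^m)$. Let $W_m\subseteq R_K^\vee\times R_{K'}^\vee$ be the inverse image of
$$\{(w(\chi),w'(\chi)):\chi\in\Hom(G,\bZ/p^m)\}.$$
These are compact $\bZ_p$-modules with $W_{m+1}\subseteq W_m$. Put $W=(\bigcap_mW_m)[1/p]$. Applying Corollary \ref{corkey} to $f$ and $f^{-1}$ for all $m$, we obtain
\begin{equation}\label{eqab}
\sum_ia_iu_i=0\iff\sum_if(a_i)u_i'=0\qquad\big(a_i\in\widehat K,\ (u_i,u_i')\in W\big).
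\end{equation}

We claim that $W\to\widehat K$ is surjective. Let $(\psi_\fp)_{\fp|p}$ run over the families of characters $G_{K_\fp}\to\bZ_p$. By local class field theory, the elements $(w(\psi_\fp))_\fp$ form a lattice $\Lambda\subseteq\widehat K$. By the Grunwald--Wang theorem \cite[Chapter X]{AT}, the cokernel of
$$\Hom(G_K,\bZ/p^m)\longrightarrow\prod_{\fp|p}\Hom(G_{K_\fp},\bZ/p^m)$$
has order at most $2$. So the first projection of every $W_m$ contains $2\Lambda$. By compactness the same holds for $\bigcap_mW_m$, which proves the claim.

Choose $(1,u')\in W$. By \eqref{eqab}, $u'$ is not a zero divisor, so it is a unit of $\widehat{K'}$. For $a\in K$, choose $(a,a')\in W$. Applying \eqref{eqab} to the relation $(ax)\cdot1-x\cdot a=0$ gives
$$f(ax)=\tau(a)f(x)\quad(x\in\widehat K),\qquad\text{where }\tau(a)=a'/u'.$$
Since $f$ maps $K$ bijectively onto $K'$, taking $x=f^{-1}(1)$ shows that $\tau(a)\in K'$. The displayed formula implies that $\tau$ is a ring homomorphism. It is an isomorphism because $[K:\bQ]=[K':\bQ]$.
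\end{proof}

\end{document}
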